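\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal E}
\begin{document}

\title{The Exact Ground State and an Exponentially Narrow Band
of the $SU(n)$ Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ground level of the $SU(n)$ Hubbard ring of even length $L$ is determined
for every $n$ and every nonzero coupling. Its degeneracy is the square of a
necklace number. Its energy density is that of Lieb and Wu, which corrects an
earlier $SU(3)$ formula. For $n\ge3$ we prove that it is the bottom of a cosine
band of about $2(n-1)^L/L$ states. The band has amplitude $AL^{-1/2}e^{-L/\xi}$
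with explicit $A$ and $\xi$, so the spectral gap closes exponentially fast. The
proof controls the Bethe ansatz equations beyond all orders in $1/L$ and needs
neither completeness nor a string hypothesis. For the ordinary Hubbard model it
establishes, at every repulsion, the Stafford--Millis law for the charge
stiffness and the threshold $1/\xi$ for an imaginary vector potential.
\end{abstract}

\section{Introduction}

Lieb and Wu solved the 1-D Hubbard model and found an insulator at half filling
\cite{LW}. Goldbaum analysed their ground-state solution mathematically
\cite{Gold}. By Kohn's criterion \cite{Kohn}, the energy of an insulating ring
should be exponentially insensitive to a flux. From the twisted Bethe ansatz
equations \cite{SS}, Stafford and Millis obtained a charge stiffness
proportional to $L^{1/2}e^{-L/\xi}$ and a formula for $\xi$ \cite{SM}. Fukui and
Kawakami computed the imaginary vector potential that destroys the insulator
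\cite{FK}, and Nakamura and Hatano showed that their value equals $1/\xi$
\cite{NH}. Related finite-size effects are studied in Refs.~\cite{RSS,FFGR,IK}.
These are asymptotic calculations, and we know of no proof of the exponential
law at general coupling. The difficulty is that the spin rapidities fill the
whole real line. Even for the Heisenberg chain, the rigorous condensation
estimates of Refs.~\cite{Koz,DK} are weakest in this situation.

Maassarani constructed an integrable $SU(n)$ Hubbard model \cite{Ma} from two
$SU(n)$ XX chains \cite{MM}. Hou, Peng and Yue proposed three sets of Bethe
ansatz equations and a ground-state energy for $n=3$ \cite{HPY}. They left open
the excitations, the transfer matrix and the case of general $n$. Their
equations were extended to all $n$ in Ref.~\cite{HPY2}. Fomin, Frappat and
Ragoucy later found a different answer for this class of models, namely
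Lieb--Wu equations with root-of-unity phases \cite{FFR}. Our analysis agrees
with the latter.

Here we prove, for every nonzero coupling, that the lowest energy at half
filling depends on such a phase $\phi$ as
\[
E_L(\phi)-E_L(0)\sim A\,L^{-1/2}e^{-L/\xi}\,(1-\cos\phi),
\]
uniformly in $\phi$ and with an error bound. The curvature at $\phi=0$ is the
prediction of Ref.~\cite{SM}. What we add is the proof, the extension to all
real and to large imaginary $\phi$, and the resulting structure of the $SU(n)$
spectrum: the exact ground-state degeneracy, an exponentially narrow band and
an exponentially small gap.

In section 2 we separate the colours from the motion of the particles. Section 3
gives estimates on the spin rapidities that remain valid up to the outermost
root. In section 4 we construct a solution of the Bethe ansatz equations and
show that it gives the lowest eigenvalue. The main theorem is stated and proved
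in section 5, and section 6 lists what remains open. Two auxiliary proofs are
given in the appendices.

\section{The coordinate Bethe ansatz}

Let $L=2M\ge4$. With periodic boundary conditions, the Hamiltonian is
\begin{equation}\label{H}
H=\sum_{x=1}^L\sum_{a=\sigma,\tau}\sum_{\alpha=1}^{n-1}
\bigl(E^{n\alpha}_{a,x}E^{\alpha n}_{a,x+1}
+E^{\alpha n}_{a,x}E^{n\alpha}_{a,x+1}\bigr)
+\frac{n^2U}{4}\sum_{x=1}^LC_{\sigma,x}C_{\tau,x}.
\end{equation}
The $E^{\alpha\beta}_{a,x}$ are matrix units on a copy of $\mathbb C^n$, and
$C_{a,x}=1-2E^{nn}_{a,x}$. We read the state $n$ as an empty site and a state
$\alpha<n$ as a particle of type $a$ and colour $\alpha$. We set
\[
u=n^2|U|/4>0,\qquad \eps=1/u .
\]

A basis state is given, for each type, by the set of $N_a$ occupied sites and by
the word of colours read from left to right. A hop in the bulk preserves the
word. A hop from $L$ to $1$ applies the shift $S_a$, which moves the last letter
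to the front. Since $\tr S_a^r=(n-1)^{\gcd(r,N_a)}$, the eigenvalue
$e^{2\pi im/N}$ of the shift on words of length $N$ has multiplicity
\begin{equation}\label{mult}
d_N(m)=\frac1N\sum_{r=1}^Ne^{-2\pi imr/N}(n-1)^{\gcd(r,N)} .
\end{equation}
For $N=0$ there is one word and no phase. Conjugation by
$\prod_a\prod_{x\text{ odd}}C_{a,x}$ reverses the sign of the hopping. Hence for
$U>0$ the operator $H$ is unitarily equivalent to the direct sum of the blocks
\begin{equation}\label{block}
H_{N_\sigma N_\tau}(\phi_\sigma,\phi_\tau)
=T_{N_\sigma,\phi_\sigma}\otimes1+1\otimes T_{N_\tau,\phi_\tau}
+u\sum_xC_x\otimes C_x ,
\end{equation}
where $\phi_a=2\pi m_a/N_a$ and each block occurs
$d_{N_\sigma}(m_\sigma)d_{N_\tau}(m_\tau)$ times. Here $T_{N,\phi}$ is the
hopping matrix of $N$ colourless hard-core bosons. Its amplitude is $-1$, except
for $-e^{\pm i\phi}$ on the bond $(L,1)$. The operator $C_x$ is $+1$ on an
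occupied site and $-1$ on an empty one.

Exchanging particles and holes of type $\tau$ changes $(N_\tau,\phi_\tau,u)$
into $(L-N_\tau,-\phi_\tau,-u)$. Since $d_M(-m)=d_M(m)$, our results for $U<0$
follow from those for the blocks (\ref{block}).

The same separation applies to the transfer matrix of Ref.~\cite{Ma}. At an XX
vertex two particles exchange their colours, and a single particle keeps its
colour. All weights depend only on the occupations. If the auxiliary space is
inserted between the sites already visited and the others, the colour word is
therefore unchanged at every vertex. The trace then produces $S_a$ when the
auxiliary space starts occupied, and $1$ when it starts empty. So the transfer
matrix is that of the $n=2$ model with the diagonal twist
$\diag(S_\sigma,1)\otimes\diag(S_\tau,1)$, where $S_a$ means $n-1$ if $N_a=0$.
Twisted $n=2$ transfer matrices are treated in Ref.~\cite{MR}.

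Let $E(a,b;\phi,\phi')$ be the lowest eigenvalue of $H_{ab}(\phi,\phi')$ for real
twists, and put
\[
E_L(\phi)=E(M,M;\phi,\phi).
\]
Complex conjugation shows that $E_L$ is even. The following lemma is proved in
Appendix A by Lieb's reflection method.

\begin{lemma}\label{l1}
(a) The eigenvalue $E_L(\phi)$ is simple in its block.\\
(b) $E(M,M;\phi,\phi')\ge\frac12[E_L(\phi)+E_L(\phi')]$.\\
(c) $E(a,b;\phi,\phi')>E_L(0)$ unless $a=b=M$ and $\phi,\phi'\in2\pi\mathbb Z$.
\end{lemma}

By the Jordan--Wigner transformation, $H_{MM}(\phi,\phi)+uL$ is the half-filled
fermionic Hubbard ring with $S^z=0$, repulsion $4u$ and boundary phase
$(-1)^{M-1}e^{i\phi}$. Write $\theta_r(x)=2\arctan(x/r)$, $y=\eps\sin k$ and
\[
z(k)=Lk+\sum_{\alpha=1}^M\theta_1(y-\mu_\alpha).
\]
We shall solve the Lieb--Wu equations in the form
\begin{gather}
z(k_j)=\phi+\pi(2j-L-1),\qquad j=1,\dots,L,\label{BA1}\\
\sum_{j=1}^L\theta_1(\mu_\alpha-y_j)-\sum_{\beta=1}^M\theta_2(\mu_\alpha-\mu_\beta)
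=\pi(2\alpha-M-1),\qquad \alpha=1,\dots,M.\label{BA2}
\end{gather}
We use three standard results about them.
\begin{itemize}
\item[(F1)] A real solution gives a solution, possibly zero, of the eigenvalue
equation of $H_{MM}(\phi,\phi)$ with energy $-uL-2\sum_j\cos k_j$. For ordered
positions $x_j$ the wave function is
\[
\sum_P\sgn P\;e^{i\sum_jk_{Pj}x_j}\,\varphi(\mu\,|\,y_{P1},\dots,y_{PL}).
\]
Here $\varphi(\mu|y)$ is the Bethe vector of the XXX chain with inhomogeneities
$y_j$. It is continuous for real $y_j$ and distinct real $\mu_\alpha$
\cite{LW,SS,book}.
\item[(F2)] The antiferromagnetic Heisenberg ring of length $2M$ has a unique
ground state. Its energy is the Bethe energy of a real solution of (\ref{BA2})
with all $y_j=0$ \cite{YY}.
\item[(F3)] For that solution, $\|\varphi(\mu|0)\|^2$ is a nonzero multiple of
the Jacobian determinant of (\ref{BA2}) with respect to $\mu$ \cite{Kor}.
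\end{itemize}

\section{The fundamental estimates}

Fix $\eps_0>0$ and let $0\le\eps\le\eps_0$. From now on $L$ is larger than a
constant depending on $\eps_0$. The letters $c,C$ denote positive constants that
depend only on $\eps_0$. We use the kernels
\[
a_r=\frac{\theta_r'}{2\pi},\qquad s(x)=\frac1{4\cosh(\pi x/2)},\qquad R=s*a_1 .
\]
Their Fourier transforms are $e^{-r|\omega|}$, $(2\cosh\omega)^{-1}$ and
$(1+e^{2|\omega|})^{-1}$. Thus
\begin{equation}\label{kern}
s+a_2*s=a_1,\qquad R+a_2*R=a_2,\qquad a_1-R*a_1=s .
\end{equation}
Like $s$ and $a_1$, the kernel $R$ is positive, even and decreasing for $x>0$.
Therefore $\|R\|_1=\frac12$ and $\|R'\|_1=2R(0)=(\ln2)/\pi$. Put
\[
\langle f\rangle(x)=\int_0^{2\pi}f(x-\eps\sin k)\frac{dk}{2\pi},\qquad
\rho=\langle s\rangle,\qquad Z_\infty(x)=2\pi\int_0^x\rho .
\]
Then $ce^{-\pi|x|/2}\le\rho(x)\le Ce^{-\pi|x|/2}$ and $|\rho'|\le C\rho$.

Replacing the sum over $j$ in (\ref{BA2}) by an integral gives the reduced
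equations of Ref.~\cite{RSS},
\begin{equation}\label{red}
Z(\mu_\alpha)=\pi(2\alpha-M-1),\qquad
Z(x)=L\langle\theta_1\rangle(x)-\sum_\beta\theta_2(x-\mu_\beta).
\end{equation}
Their Jacobian matrix is
$G_{\alpha\beta}=Z'(\mu_\alpha)\delta_{\alpha\beta}+2\pi a_2(\mu_\alpha-\mu_\beta)$.
Since $a_2$ has a positive Fourier transform,
\begin{equation}\label{Gpos}
G\ge\diag Z'(\mu_\alpha).
\end{equation}

Call a real solution of (\ref{red}) \emph{regular} if $Z$ takes values in
$\pi(M+1)+2\pi\mathbb Z$ only at the points $\mu_\alpha$, and $Z'\ne0$ there.
Because $Z(\pm\infty)=\pm\pi M$, a regular solution satisfies
$\mu_1<\dots<\mu_M$, and the sawtooth function
\[
B(x)=Z(x)-\pi\sum_\alpha\sgn(x-\mu_\alpha)
\]
obeys $|B|\le\pi$ and $B(\pm\infty)=0$. We combine the counting-function method
\cite{dVW} with a continuity argument in the spirit of Ref.~\cite{DK}.

\begin{lemma}\label{l2}
The solution in (F2) extends to an analytic family $\mu^0(\eps)$,
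$0\le\eps\le\eps_0$, of regular solutions of (\ref{red}). Along it,
\begin{gather}
|Z-LZ_\infty|\le\pi/2,\qquad |Z'-2\pi L\rho|\le\ln2\qquad\text{on }\mathbb R,
\label{e1}\\
Z'\ge\pi L\rho\ge\pi/4\qquad\text{on }[\mu^0_1,\mu^0_M].\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
The definition of $Z$ reads $Z=L\langle\theta_1\rangle-a_2*(Z-B)$. Also
$Z_\infty+a_2*Z_\infty=\langle\theta_1\rangle$. By (\ref{kern}),
\begin{equation}\label{nlie}
Z=LZ_\infty+R*B .
\end{equation}
The norms of $R$ and $R'$ now give (\ref{e1}) for every regular solution.

Conversely, suppose that a solution satisfies (\ref{e1}), and let
$|Z(x)|\le\pi(M-1)$. Since
\begin{equation}\label{tail}
2\pi L\int_{|x|}^\infty\rho=\pi M-L|Z_\infty(x)|,
\end{equation}
we get $\int_{|x|}^\infty\rho\ge1/(4L)$. For $t\ge0$ and
$\vartheta=2\arctan e^{-\pi t/2}$ one has
$s(t)=\frac14\sin\vartheta\ge\vartheta/(2\pi)=\int_t^\infty s$. Averaging gives
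$\rho(x)\ge1/(4L)$ if $|x|\ge\eps$. If $|x|<\eps$, then
$\rho(x)\ge s(2\eps_0)\ge1/(4L)$ for large $L$. As $\ln2<\pi/4$, it follows that
$Z'(x)\ge\pi L\rho(x)\ge\pi/4$. Moreover $|Z|\le\pi M+\pi/2$ everywhere. So the
solution is regular and satisfies (\ref{e2}).

Regularity is an open condition, and we have just shown that it is also closed.
By (\ref{e2}) the roots stay in a compact set and $G\ge\pi/4$. The solution in
(F2) is regular by Appendix B. The implicit function theorem therefore continues
it over the whole interval.
\end{proof}

Below, $Z$, $B$ and $G$ always refer to $\mu^0$. We need three consequences of
the lemma. First, for $f'\in L^1$, Eq.~(\ref{nlie}) and an integration by parts
give
\begin{equation}\label{quad}
\sum_\alpha f(\mu^0_\alpha)-L\int f\rho=\frac1{2\pi}\int f'\,(B-R*B),
\end{equation}
and the right side has modulus at most $\|f'\|_1$.

Second, (\ref{e1}), (\ref{e2}) and (\ref{tail}) give
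$Z'(\mu^0_\alpha)\ge c\min(\alpha,M+1-\alpha)$. Hence
\begin{equation}\label{harm}
\sum_\alpha1/Z'(\mu^0_\alpha)\le C\ln L .
\end{equation}

Third, the primitive $b(x)=\int_0^xB$ satisfies
\begin{equation}\label{prim}
|b(x)|\le C\min\bigl(|x|,\;L^{-1}e^{\pi|x|/2}\bigr).
\end{equation}
To see the second bound, note that $B^2$ is continuous. On the interval
$[\mu^0_1,\mu^0_M]$, which contains $0$, we have $B=(B^2)'/(2Z')$. There
$|Z''|\le CL\rho$ by (\ref{nlie}) and (\ref{e2}), so an integration by parts
gives $|b|\le C/(L\rho)$. At the two endpoints $L^{-1}e^{\pi|x|/2}\ge c$, by
(\ref{e1}) and (\ref{tail}). Beyond them the bound follows from $|B|\le\pi$.

\section{The construction of the lowest eigenvalue}

\subsection{The continuation to complex momenta}

For $\eps>0$, the map $y=\eps\sin k$ sends the half cylinder $\im k>0$ onto the
plane cut along $[-\eps,\eps]$. With $\sqrt{y^2-\eps^2}\sim y$ at infinity,
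\[
k'(y)=\frac{i}{\sqrt{y^2-\eps^2}},\qquad
\cE(y):=-2\cos k=\frac{2i}{\eps}\sqrt{y^2-\eps^2}.
\]
Let $F$ be $k'$ or $\cE'$, and let $F_\pm$ be its boundary values on the real
axis from above and below. We claim that
\begin{equation}\label{dress}
F(y)+\bigl(R*(F_+-F_-)\bigr)(y)=\bigl(s*(F_++F_-)\bigr)(y+i),\qquad -1<\im y<0 .
\end{equation}
Indeed, Cauchy's formula gives $\bigl(a_1*(F_+-F_-)\bigr)(t)=F(t+i)-F(t-i)$.
Since $s(w-i)=-s(w+i)$, the convolution on the left of (\ref{dress}) is the sum
of the integrals of $s(y+i-t)F(t)$ over $\mathbb R+i$ and $\mathbb R-i$. Move
both lines to the real axis. Only the second crosses a pole, at $t=y$, and this
pole contributes $-F(y)$.

Let $\ell(t)=\arccosh(|t|/\eps)$ for $|t|>\eps$, and $\ell(t)=0$ otherwise.
Define $h=2s*\ell$. This function is even and analytic for $|\im x|<1$, and
\begin{equation}\label{hp}
h'(x)=2\int_\eps^\infty\frac{s(x-t)-s(x+t)}{\sqrt{t^2-\eps^2}}\,dt .
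\end{equation}
So $h$ increases strictly for $x>0$, and $|h''|\le C$ for $|\im x|\le\frac12$.
From $\ln|t|\le\ell(t)+\ln\eps\le\ln(\eps_0+2|t|)$ we also get
\begin{equation}\label{grow}
h(t)-h(0)\ge\max\bigl(0,\ \ln(1+|t|)-C\bigr),\qquad t\in\mathbb R .
\end{equation}
We set $1/\xi=h(0)$. This number increases to infinity as $\eps$ decreases to
$0$.

For $\mu=\mu^0$ and $|\im y|<1$, Eqs.~(\ref{quad}) and (\ref{kern}) give
\begin{equation}\label{zz}
z=Lz_\infty-(s*B)(y),\qquad z_\infty=k+(\theta_1*\rho)(y).
\end{equation}
The derivative $\partial_yz_\infty$ is the left side of (\ref{dress}) with
$F=k'$, and $k'_++k'_-=2i\ell'$. Therefore
\begin{equation}\label{zh}
z_\infty=\pi+ih(y+i)\pmod{2\pi},\qquad -1<\im y<0 .
\end{equation}
The constant is fixed by letting $y\to0$ from below. There $k\to\pi$, while
$h(i)=0$ because $s(i-t)$ is odd in $t$.

We shall integrate along a line just above the poles $\mu_\alpha-i$ of $e^{iz}$:
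\[
\Gamma:\quad y=t-i+i\delta,\qquad t\in\mathbb R,\qquad\delta=L^{-1/2}.
\]
Let $\mathcal D$ be the complex polydisc $\|\mu-\mu^0\|_\infty\le L^{-2}$.

\begin{lemma}\label{l3}
(a) For real $\mu\in\mathcal D$ and real $k$, $\partial_kz>0$.\\
(b) For $\mu\in\mathcal D$ and $y\in\Gamma$, $|e^{iz}|\le L^Ce^{-Lh(t)}$.\\
(c) For $\mu=\mu^0$, $y\in\Gamma$ and $|t|\le1$,
$e^{iz}=e^{-Lh(t+i\delta)}\bigl(1+O(L^{-1/2})\bigr)$.
\end{lemma}

\begin{proof}
(a) If $\eps\cos k\ge0$, then $\partial_kz_\infty\ge1$. Otherwise $y$ lies on
the lower edge of the cut, and (\ref{hp}) and (\ref{zh}) give
\[
\partial_kz_\infty=\frac{\eps|\cos k|}{2}\int_\eps^\infty
\Bigl[\frac1{\sinh\frac\pi2(t-y)}+\frac1{\sinh\frac\pi2(t+y)}\Bigr]
\frac{dt}{\sqrt{t^2-\eps^2}}>0 .
\]
By compactness in $(k,\eps)$ we have $\partial_kz_\infty\ge c$. Then (\ref{zz})
gives $\partial_kz\ge cL-C$ for real $\mu\in\mathcal D$.

(b) On $\Gamma$ one has $|s*B|\le\pi\int|s(y-x)|\,dx\le C\ln L$ and
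$L\operatorname{Re}h(t+i\delta)=Lh(t)+O(1)$. Moving $\mu$ inside $\mathcal D$
changes $z$ by at most $CML^{-2}/\delta$. Now use (\ref{zz}) and (\ref{zh}).

(c) Write $(s*B)(y)=\int s'(y-x)b(x)\,dx$. For $|t|\le1$,
\[
|s'(y-x)|\le Ce^{-\pi|x|/2}\Bigl(1+\frac1{(x-t)^2+\delta^2}\Bigr).
\]
By (\ref{prim}) the integral is $O(L^{-1}\ln L+L^{-1}\delta^{-1})$. The claim
follows from (\ref{zz}) and (\ref{zh}), since $L$ is even.
\end{proof}

\subsection{The solution of the Bethe ansatz equations}

For real $\phi$ and real $\mu\in\mathcal D$, Lemma \ref{l3}(a) shows that
(\ref{BA1}) determines the $k_j$ uniquely. They are analytic in
$(\mu,\phi,\eps)$. Let $f$ be $\cE$ or $f_\alpha(y)=\theta_1(\mu_\alpha-y)$.
Poisson summation and an integration by parts give
\[
\sum_jf(k_j)=\frac1{2\pi}\int_0^{2\pi}f\,\partial_kz\,dk+W[f],
\]
\[
W[f]=\sum_{m\ne0}e^{-im\phi}W_m[f],\qquad
W_m[f]=-\frac{(-1)^m}{2\pi im}\int_0^{2\pi}e^{imz}\,\partial_kf\,dk .
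\]
The real $k$ circle runs clockwise around the cut. For $m\ge1$ the function
$f'(y)e^{imz}$ is analytic off the cut for $\im y>-1$, because the zero of
$e^{iz}$ at $\mu_\alpha+i$ cancels the pole of $f_\alpha'$. It is $O(|y|^{-L})$
at infinity. Hence
\begin{equation}\label{Wm}
W_m[f]=\frac{(-1)^m}{2\pi im}\int_\Gamma f'(y)\,e^{imz}\,dy,\qquad m\ge1 .
\end{equation}
This formula and $W_{-m}(\mu)=\overline{W_m(\bar\mu)}$ extend all the $W_m$
holomorphically to $\mathcal D$. By Lemma \ref{l3}(b) and (\ref{grow}),
\begin{equation}\label{Wb}
|W_m[f_\alpha]|+\eps\,|W_m[\cE]|\le\bigl(L^Ce^{-L/\xi}\bigr)^{|m|}.
\end{equation}

A function of $\sin k$ multiplied by $\cos k$ has mean zero. So (\ref{BA2}) and
the Bethe energy become, without approximation,
\begin{gather}
Z(\mu_\alpha;\mu)-\pi(2\alpha-M-1)+W[f_\alpha]=0,\label{exact}\\
E^B=-uL-\sum_\alpha q(\mu_\alpha)+W[\cE].\label{EB}
\end{gather}
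Here $Z(x;\mu)$ is the function in (\ref{red}), and
\[
q(x)=2\eps\int_0^{2\pi}\cos^2k\;a_1(x-\eps\sin k)\,dk
=-\bigl(a_1*(\cE_+-\cE_-)\bigr)(x).
\]

We now allow complex $\phi$, subject to
\begin{equation}\label{eta}
\eta:=e^{|\im\phi|-L/\xi}\le L^{-C_0},
\end{equation}
with $C_0$ large. This includes all real $\phi$, for all $0<\eps\le\eps_0$.
Denote the left side of (\ref{exact}) by $\mathcal F_\alpha(\mu)$, and consider
the map
\[
\nu\mapsto\nu-G^{-1}\mathcal F(\mu^0+\nu)\qquad\text{on the ball }
\|\nu\|_\infty\le L^{-3}.
\]
We have $\|G^{-1}\|_\infty\le CL^{1/2}$. The Jacobian of the reduced equations
differs from $G$ by at most $CL\|\nu\|_\infty$. By (\ref{Wb}) and Cauchy's
estimate, $W[f_\alpha]$ and its first derivatives are $O(L^C\eta)$. The map is
therefore a contraction of the ball into itself. Its fixed point satisfies
\begin{equation}\label{nu}
\nu_\alpha=-\sum_\beta(G^{-1})_{\alpha\beta}\,W[f_\beta]\big|_{\mu^0}
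+O(L^C\eta^2).
\end{equation}
It is holomorphic in $\phi$. For real $\phi$ it is real and gives a solution of
(\ref{BA1}) and (\ref{BA2}). This solution is analytic in $\eps\in(0,\eps_0]$ by
the implicit function theorem.

\begin{lemma}\label{l4}
For real $\phi$ and $0<\eps\le\eps_0$, this solution has $E^B=E_L(\phi)$.
\end{lemma}

\begin{proof}
Fix $L$ and $\phi$ and let $\eps\to0$. Then $\eta\to0$, so $\mu\to\mu^0(0)$. The
$e^{ik_j}$ tend to $L$ equally spaced points. The wave function in (F1)
converges. As in Ref.~\cite{OS}, its component with one particle on each site
tends to $\det(e^{ik_jx})_{j,x=1}^L\,\varphi(\mu^0(0)|0)$. By (F2), (F3) and
$G>0$, this is a nonzero multiple of the Heisenberg ground state.

In second-order degenerate perturbation theory the effective Hamiltonian is the
periodic Heisenberg antiferromagnet, since the twist cancels between a hop and
its return. So the normalized ground state of $H_{MM}(\phi,\phi)$ also tends to
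the Heisenberg ground state. For small $\eps$ the two eigenvectors are not
orthogonal, and their eigenvalues agree. By Lemma \ref{l1}(a), $E_L(\phi)$ is
analytic in $\eps>0$. The equality thus extends to $(0,\eps_0]$.
\end{proof}

\section{The ground state and the colour band}

We now fix $\eps=\eps_0=1/u$. Explicitly,
\begin{equation}\label{xi}
\frac1\xi=\frac1u\int_1^\infty\frac{\arccosh t}{\cosh(\pi t/2u)}\,dt,
\end{equation}
so $\xi$ is the length found in Ref.~\cite{SM}. Define
\begin{equation}\label{A}
\begin{gathered}
A=\frac{4I_1}{\pi\sqrt{I_2}},\qquad
I_1=\int_1^\infty\frac{t\,dt}{\sqrt{t^2-1}\,\cosh(\pi t/2u)},\\
I_2=\int_1^\infty\frac{\tanh(\pi t/2u)\,dt}{\sqrt{t^2-1}\,\cosh(\pi t/2u)} .
\end{gathered}
\end{equation}
For $n\ge3$, the \emph{colour gap} $\Delta_L$ is the lowest excitation energy of
$H$ among states with $N_\sigma=N_\tau=M$ and $(\phi_\sigma,\phi_\tau)\ne(0,0)$.
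For imaginary $\phi$, we write $E_L(\phi)$ for the Perron--Frobenius eigenvalue
of $H_{MM}(\phi,\phi)$, which is the one with least real part.

\begin{theorem}
Let $n\ge2$, $U\ne0$ and $L=2M\ge4$.
\begin{itemize}
\item[(i)] The ground level of $H$ is $E_L(0)$. Its degeneracy is exactly
$d_M(0)^2$, and
\begin{equation}\label{LW}
\lim_{L\to\infty}\frac{E_L(0)}L
=-u-4\int_0^\infty\frac{J_0(\omega)J_1(\omega)}{\omega(1+e^{2u\omega})}\,d\omega .
\end{equation}
\item[(ii)] As $L\to\infty$, uniformly in real $\phi$,
\begin{equation}\label{main}
E_L(\phi)-E_L(0)=\frac{A\,e^{-L/\xi}}{\sqrt L}\,(1-\cos\phi)
\Bigl[1+O\Bigl(\frac{\ln L}{\sqrt L}\Bigr)\Bigr].
\end{equation}
\item[(iii)] Let $n\ge3$. Each $m=0,\dots,M-1$ contributes
$d_M(m)^2\sim(n-1)^L/M^2$ eigenstates of $H$ with energy $E_L(2\pi m/M)$.
Moreover
\[
4\pi^2A+o(1)\le L^{5/2}e^{L/\xi}\,\Delta_L\le8\pi^2A+o(1).
\]
In particular, the spectral gap of $H$ is $O(L^{-5/2}e^{-L/\xi})$.
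\item[(iv)] For every $g>0$,
\[
\lim_{L\to\infty}-\frac1L\ln\bigl[E_L(0)-E_L(igL)\bigr]=\max(\xi^{-1}-g,\,0).
\]
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The first correction.} Put $E_*=-uL-\sum_\alpha q(\mu^0_\alpha)$. Let $w$
solve $(Gw)_\alpha=q'(\mu^0_\alpha)$, and let
$\kappa_L=\cE+\sum_\alpha w_\alpha f_\alpha$. Inserting (\ref{nu}) into
(\ref{EB}) and using (\ref{Wb}), we find
\[
E^B=E_*+e^{-i\phi}W_1[\kappa_L]+e^{i\phi}\,\overline{W_1[\kappa_L]}+O(L^C\eta^2),
\]
where $W_1$ is taken at $\mu^0$. By Lemma \ref{l4} and analytic continuation,
$E^B$ is even in $\phi$. So throughout the strip (\ref{eta}),
\begin{equation}\label{exp}
E^B(\phi)=E_*-A_L\cos\phi+O(L^C\eta^2),\qquad
A_L=-2\operatorname{Re}W_1[\kappa_L].
\end{equation}

\emph{The response of the rapidities.} The terms containing $w$ contribute to
$A_L$ at leading order, so we must invert $G$ accurately. Let
$\chi=-s*(\cE_+-\cE_-)$. Then $\chi+a_2*\chi=q$ and $|\chi'|+|\chi''|\le C\rho$.
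Hence $v=\chi'/(2\pi\rho)$ and $v'$ are bounded. Write
$w_\alpha=v(\mu^0_\alpha)/L+r_\alpha$. By (\ref{e1}) and (\ref{quad}),
\[
\frac1L\sum_\beta G_{\alpha\beta}\,v(\mu^0_\beta)
=(\chi'+a_2*\chi')(\mu^0_\alpha)+O(L^{-1})=q'(\mu^0_\alpha)+O(L^{-1}).
\]
Thus $\|Gr\|_\infty\le C/L$. The Cauchy--Schwarz inequality, (\ref{Gpos}) and
(\ref{harm}) give
\[
\|r\|_1^2\le\Bigl(\sum_\alpha\frac1{Z'(\mu^0_\alpha)}\Bigr)\,(r\cdot Gr)
\le\frac{C\ln L}{L}\,\|r\|_1 ,
\]
so $\|r\|_1\le CL^{-1}\ln L$.

Now $\kappa_L'=\cE'-2\pi\sum_\alpha w_\alpha a_1(y-\mu^0_\alpha)$. For
$y\in\Gamma$, both $\sup_x|a_1(y-x)|$ and $\|\partial_x[v(x)a_1(y-x)]\|_1$ are
$O(1/\delta)$. Using (\ref{quad}) again, we obtain
\begin{equation}\label{kap}
\kappa_L'=\kappa'+O(L^{-1/2}\ln L)\quad\text{on }\Gamma,\qquad
\kappa'=\cE'-a_1*\chi' .
\end{equation}
The function $\kappa'$ is the left side of (\ref{dress}) with $F=\cE'$.
Therefore
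\[
\kappa'(x-i)=\frac{4i}{\eps}\int_{|t|>\eps}
\frac{|t|\,s(x-t)}{\sqrt{t^2-\eps^2}}\,dt .
\]
The right side is analytic and bounded for $|\im x|\le\frac12$, and it equals
$2iI_1$ at $x=0$.

\emph{The saddle point.} Insert (\ref{kap}) into (\ref{Wm}) with $m=1$. By Lemma
\ref{l3}(b) and (\ref{grow}), the part $|t|>1$ is $O(L^Ce^{-Lh(1)})$. This is
negligible, since $h(1)>h(0)$. By (\ref{hp}), $h''(0)=\pi I_2/2>0$, so
\[
\int_{-1}^1\bigl|e^{-Lh(t+i\delta)}\bigr|\,dt\le CL^{-1/2}e^{-L/\xi}.
\]
Lemma \ref{l3}(c) now gives
\[
W_1[\kappa_L]=\frac i{2\pi}\int_{-1+i\delta}^{1+i\delta}
\kappa'(x-i)\,e^{-Lh(x)}\,dx+O\bigl(L^{-1}e^{-L/\xi}\ln L\bigr).
\]
The poles at the individual roots are absent from this integrand, so the path
can be moved to $[-1,1]$. The two end segments are $O(e^{-Lh(1)})$. Laplace's
method gives the main term
$\frac i{2\pi}\cdot2iI_1\cdot2(I_2L)^{-1/2}e^{-L/\xi}$. Hence
\begin{equation}\label{AL}
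A_L=A\,L^{-1/2}e^{-L/\xi}\bigl[1+O(L^{-1/2}\ln L)\bigr].
\end{equation}

\emph{Part (i).} The level and its degeneracy follow from (\ref{block}) and
Lemma \ref{l1}(a),(c). By (\ref{exp}) and (\ref{quad}),
$E_L(0)/L\to-u-\int q\rho$. The Fourier transforms of $q$ and $\rho$ are
$4\pi e^{-|\omega|}J_1(\eps\omega)/\omega$ and $J_0(\eps\omega)/(2\cosh\omega)$.
Parseval's identity gives (\ref{LW}).

\emph{Part (ii).} The remainder in (\ref{exp}) is even and holomorphic, and it is
$O(L^Ce^{-2L/\xi})$ for $|\im\phi|\le1$. By Cauchy's estimate, for
$|\phi|\le\pi$ it differs from its value at $0$ by $O(L^Ce^{-2L/\xi}\phi^2)$.
Together with (\ref{AL}) this proves (\ref{main}).

\emph{Part (iii).} The count follows from (\ref{block}), since (\ref{mult}) gives
$d_M(m)=(n-1)^M/M+O((n-1)^{M/2})$. The block with
$\phi_\sigma=\phi_\tau=2\pi/M$ gives the upper bound on $\Delta_L$, because
$1-\cos(2\pi/M)\sim8\pi^2/L^2$. Lemma \ref{l1}(b) and (\ref{main}) give the lower
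bound.

\emph{Part (iv).} For real $\psi$ the Perron--Frobenius eigenvalue $E_L(i\psi)$
is simple, hence analytic in $\psi$. It agrees with $E^B(i\psi)$ near $\psi=0$,
and therefore throughout (\ref{eta}). Thus
\[
E_L(0)-E_L(i\psi)=A_L(\cosh\psi-1)+O(L^C\eta^2).
\]
This settles the case $g<1/\xi$.

For $g\ge1/\xi$, first choose $\psi$ so that $\eta=L^{-C_1}$ with $C_1$ large.
The difference is then at least a negative power of $L$. The spectral radius of
a nonnegative matrix with log-convex entries is log-convex \cite{King}. So
$-E_L(i\psi)$ is convex. It is also even, by transposition, and hence
nondecreasing for $\psi>0$. The lower bound therefore persists at $\psi=gL$.
Finally, a diagonal similarity spreads the twist evenly over the bonds, which
shows that the difference is $O(L)$ at fixed $g$.
\end{proof}

The energy density (\ref{LW}) is that of Lieb and Wu, and it differs from the
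$SU(3)$ formula of Ref.~\cite{HPY}. For large $u$, Eq.~(\ref{LW}) is
$-u-(\ln2)/u+o(1/u)$. Their formula, in which $\gamma=2u$, gives
\[
-u-\Bigl(\frac{\ln3}2+\frac{\pi}{6\sqrt3}\Bigr)\frac1u+o(1/u),
\]
which lies below the bottom of the spectrum. Their scattering matrix allows two
particles of the same type and different colours to change their order, and the
Hamiltonian (\ref{H}) does not.

The ordinary Hubbard ring with periodic fermions corresponds to
$\phi=\pi(M-1)$. By Cauchy's estimate we may differentiate (\ref{exp}). For
every repulsion $4u>0$ the charge stiffness is therefore
\[
D_c=\frac L2E_L''\bigl(\pi(M-1)\bigr)
=(-1)^{M-1}\frac A2\,L^{1/2}e^{-L/\xi}\bigl[1+O(L^{-1/2}\ln L)\bigr].
\]
This proves the law of Ref.~\cite{SM}. Part (iv) shows that the energy is
exponentially insensitive to an imaginary vector potential $g$ precisely below
the threshold predicted in Refs.~\cite{FK,NH}.

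\section{Conclusions}

We have determined the ground level of the $SU(n)$ Hubbard ring for all $n$ and
both signs of the coupling. It has entropy $\ln(n-1)$ per site. For $n\ge3$ the
cyclic shift of the colour words acts as a flux on a Mott insulator. This
produces a cosine band whose width is set by the length $\xi$, and we have
obtained its exact asymptotic form.

Several questions remain. Our bounds on the colour gap differ by a factor of
two, and we expect the upper one to be sharp. For the full spectral gap we have
proved only an upper bound. A matching lower bound would also need an estimate
of the gap of the $n=2$ ring. Rings of odd length, other fillings and the
scaling limit with $L/\xi$ fixed have not been treated.

\section*{Appendix A: Proof of Lemma \ref{l1}}

We follow Lieb's method \cite{Lieb}, allowing complex hopping. Exchange
particles and holes of type $\tau$, and regard a state as a matrix $X$. Since
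$T_{N,-\phi}$ is the transpose of $T_{N,\phi}$, the block $H_{ab}(\phi,\phi')$
acts as
\[
X\mapsto T_{a,\phi}X+XT_{L-b,\phi'}-u\sum_xC_xXC_x .
\]
Let $X=V\diag(\lambda_i)V'^*$ be a singular value decomposition. Then
\[
\tr X^*C_xXC_x\le\frac12\sum_{i,j}\lambda_i\lambda_j
\bigl(|(V^*C_xV)_{ij}|^2+|(V'^*C_xV')_{ij}|^2\bigr).
\]
So the energy of $X$ is at least the mean of the energies of $(XX^*)^{1/2}$ and
$(X^*X)^{1/2}$ in their respective blocks. That is,
\begin{equation}\label{RP}
E(a,b;\phi,\phi')\ge\tfrac12\bigl[E(a,L-a;\phi,\phi)+E(L-b,b;\phi',\phi')\bigr].
\tag{A.1}
\end{equation}
This contains (b).

For (a), write $T=T_{M,\phi}$. The ground space is closed under taking adjoints,
so it has an orthonormal basis of Hermitian matrices. Let $Y\ge0$ lie in it, and
let $Yp=0$. Taking the expectation of the eigenvalue equation in $p$ gives
$YC_xp=0$ for all $x$. Applying the equation to $p$ then gives $YTp=0$. The
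$C_x$ distinguish all configurations and $T$ connects them. Hence $Y=0$ or
$Y>0$.

If $X$ is a Hermitian ground state, so is $|X|$ by the inequality above.
Applying the preceding argument to $|X|\pm X$ shows that $X$ is definite. Two
definite matrices are never orthogonal, so the eigenvalue is simple.

For (c), replacing a wave function by its modulus gives
$E(a,b;\phi,\phi')\ge E(a,b;0,0)$. By the Perron--Frobenius theorem, equality
requires the twist phase to be trivial around every closed path of
configurations. If $a=b=M$, each type has a closed path that crosses the bond
$(L,1)$ once. So equality forces $\phi,\phi'\in2\pi\mathbb Z$.

By (\ref{RP}), it remains to show that $E(a,L-a;0,0)>E_L(0)$ for $a\ne M$. This
block is the sector $S^z=a-M$ of the half-filled fermionic ring with boundary
sign $(-1)^{a-1}$. Lieb's theorem \cite{Lieb} says that the half-filled repulsive
model with real hopping on a connected bipartite graph with equal sublattices
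has a unique ground state, which is a singlet. That state lies in the sector
$S^z=0$, so its energy is $E_L(0)$ or $E_L(\pi)$. Both are at least $E_L(0)$,
and (c) follows.

\section*{Appendix B: Regularity of the Heisenberg solution}

Let $\eps=0$, let $\mu$ be a real solution of (\ref{red}), and put
$Q(x)=\prod_\alpha(x-\mu_\alpha)$. The $\mu_\alpha$ are distinct, because $Z$
takes distinct values at them. We use the partial fraction expansion of Pronko
and Stroganov \cite{PS} for
\[
f(x)=\frac{x^L}{Q(x+i)Q(x-i)} .
\]
This function is nonnegative on the real line and tends to $1$ at infinity. Its
residues at $\mu_\alpha\pm i$ are
$(\mu_\alpha\pm i)^L/[Q'(\mu_\alpha)Q(\mu_\alpha\pm2i)]$. The Bethe ansatz
equations say that these two residues are opposite. So there are constants
$c_\alpha$ with
\[
f(x)=1+\sum_\alpha\frac{c_\alpha}{(x-\mu_\alpha)^2+1}.
\]
Since $a_1*a_1=a_2$, it follows for real $x$ that
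\[
f(x+i)+f(x-i)=2+\sum_\alpha\frac{2c_\alpha}{(x-\mu_\alpha)^2+4}
=1+(a_1*f)(x)\ge1 .
\]
On the other hand, the definition of $Z$ gives
\[
f(x+i)+f(x-i)=\frac{(x+i)^L}{Q(x+2i)}\cdot\frac{1+(-1)^Me^{iZ(x)}}{Q(x)} .
\]
Hence the real zeros of $1+(-1)^Me^{iZ}$ are exactly the $\mu_\alpha$, and they
are simple. This is regularity.

\end{document}
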